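\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\MI}{\mathrm{I}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bY}{\mathbf{Y}}

\title{A Sharp Noise Threshold for Key Recovery and High-Order Information in the Modular ``Ridge''}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how key recovery and high-order key information scale in the modular ridge $v\equiv ku\pmod{2^n}$, which Sramek studied on quantum hardware at $n=4$. The key is uniformly random. Each of the $2n$ measured bits passes independently through a known channel that transmits $C$ bits at uniform input. We prove a sharp threshold at $C=1/2$, which for bit flips lies at rate $p^*\approx0.110$.

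If $C>1/2$, then $\lfloor 1/(2C-1)\rfloor+1$ shots recover all but a bounded number of key bits in polynomial time, and fewer than $1/(2C-1)$ shots do not. The whole key is recovered with error $\varepsilon$ from $\Theta(\log(1/\varepsilon))$ shots, however large $n$ is. If $0<C<1/2$, then $m$ shots reveal only $O(1+\log m)$ key bits, and recovery takes $2^{\Theta(n)}$ shots.

We also locate the information by order. A random set of $r$ measured bits carries $(Cr-n)^++o(n)$ bits about the key on average, so extensive information begins at order $n/C$. Every fixed-order M\"obius mass, including the order-3 synergy score used on hardware, stays bounded as $n$ grows.
\end{abstract}

\section{Introduction}

The discrete-logarithm algorithm of Shor~\cite{Shor} hides a key in a linear congruence between two registers. Noise blurs this congruence, and on large registers hardly any shot satisfies it exactly. This raises a basic question: \emph{how much noise can the congruence absorb before the key is lost, and how many bits must be read together to see the key?}

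Sramek~\cite{Sramek} examined the ridge $v\equiv ku\pmod{16}$ on \texttt{ibm\_torino} within the DAGI (Directed Acyclic Graph Information) framework. With 1024 shots for each of eight keys, a dictionary search recovered three keys, and a M\"obius decomposition of the key information had order-3 positive mass $0.08788$. The hypothesis under test was that key information is predominantly of high order. Scaling in $n$ was left open.

A similar hardware ridge appears in~\cite{Tipp}, and Yang and Markidis~\cite{YM} study empirically when noisy order-finding data remain usable. Cai and Young~\cite{CY} prove a sharp threshold for Shor's algorithms under a different kind of noise, errors in rotation angles. Their threshold vanishes as $n$ grows and concerns Shor's own post-processing. Decoding a product from its lowest bit upward is familiar from noisy RSA keys~\cite{HS,HMM}, and Paterson, Polychroniadou and Sibborn~\cite{PPS} related it to channel capacity. Those analyses make randomness assumptions about wrong candidates. Our problem is also a case of identifying an unknown code from noisy codewords~\cite{CT,SKY}. We know of no earlier threshold or shot count for the ridge.

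In this paper we prove scaling laws for both claims tested in~\cite{Sramek}:
\begin{enumerate}
\item \textbf{Survival of the key:} a constant number of shots suffices below an explicit constant noise level, and every method needs exponentially many above it.
\item \textbf{Order of the key information:} below that noise level, a shot carries linearly many key bits, while a random half of a noisy shot carries $O(1)$.
\end{enumerate}
Standard random coding does not apply directly. Two codewords $(u,Ku)$ and $(u',Ku')$ are far from independent, and all shots share one key. Our main tool (Lemma~\ref{lem:window}) shows that within a window of bit positions, the key and all the shots together behave as a random linear code generated by their own lowest bits.

\section{Model Overview}

\subsection{Ridge relation and measured bits}

Let the key $K$ and the values $U^1,\dots,U^m$ be independent and uniform on $\Z_{2^n}$. The ideal $i$th shot is
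\[
X^i=(U^i,V^i),\qquad V^i=KU^i \bmod 2^n .
\]
For an integer $x$, let $x_j$ be bit $j$, counted from $0$, and put
\[
x_{<j}=x\bmod 2^j,\qquad x_{[j,j+w)}=\lfloor x/2^j\rfloor \bmod 2^w .
\]
Let $\nu(x)$ be the 2-adic valuation. \emph{Column $j$} of a tuple of integers consists of their $j$th bits. Thus column $j$ of a shot is $X_j=(U_j,V_j)$.

\subsection{Noise and shots}

Every bit of every shot passes independently through a fixed, known channel $W$ with binary input and finite output alphabet. The channel need not be symmetric. The noisy shots are $\bY=(Y^1,\dots,Y^m)$, and $\bU=(U^1,\dots,U^m)$. We drop the superscript for a single shot.

Let $Q=\frac12(W(\cdot|0)+W(\cdot|1))$, and discard outputs of probability zero. Let $C$ be the mutual information across $W$ at uniform input, and put
\[
\gamma=2C-1 .
\]
For bit flips of rate $p$ we have $C=1-h(p)$, where $h$ is the binary entropy.

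Logarithms are to base 2, and $x^+=\max\{x,0\}$. Limits are taken as $n\to\infty$. The positive constants $A,\beta$ may change from line to line. They depend only on $W$ and, where these are fixed, on $m$ and the parameter $\rho$ of Lemma~\ref{lem:column}. Arithmetic on the entries of $W$ has unit cost.

\section{Metrics and Analytical Tools}

\subsection{Key recovery metrics}

We use the mutual information $\MI(K;\bY)$ and the error probability of an estimator, averaged over the key. If every $U^i$ is even, the top key bit has no effect on the data. Hence
\begin{equation}\label{eq:floor}
\Pr[\hat K\ne K]\ge 2^{-m-1}
\end{equation}
for every estimator $\hat K$, even without noise. For this reason we also consider recovery of $K_{<n-t}$, that is, of all but the top $t$ bits.

\subsection{M\"obius decomposition}

As in~\cite{Sramek}, let $D_S$ be the outputs of one shot at a set $S$ of the $2n$ positions, and define $g$ and $f$ by
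\[
g(S)=\MI(K;D_S)=\sum_{T\subseteq S}f(T).
\]
The signed and positive masses of order $r$ are
\[
M_r=\sum_{|T|=r}f(T),\qquad M_r^+=\sum_{|T|=r}f(T)^+ .
\]
The synergy score $\mathrm{CPS}_K$ of~\cite{Sramek} is $M_3^+$. Let $\bar g(r)$ be the average of $g(S)$ over all sets of size $r$.

\subsection{Likelihood ratios}

For $z\in\{0,1\}^\ell$ and an output string $y$, put $\Lambda(z;y)=\prod_e W(y_e|z_e)/Q(y_e)$. We use two standard facts.
\begin{itemize}
\item[(F1)] $\sum_z\Lambda(z;y)=2^\ell$. So at most $2^\ell/\tau$ strings $z$ have $\Lambda(z;y)\ge\tau$.
\item[(F2)] If $z$ is uniform and $y$ is its output, then $\log\Lambda(z;y)$ is a sum of $\ell$ independent bounded variables of mean $C$. By Hoeffding's inequality, for fixed $\eta>0$ it deviates from $\ell C$ by more than $\eta\ell$ with probability exponentially small in $\ell$.
\end{itemize}

\subsection{A window of the ridge is a random linear code}

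Fix $w\ge1$ and $2w\le j\le n-w$. Define the following elements of $\Z_{2^w}$:
\[
a=K_{<w},\quad b^i=U^i_{<w},\quad \kappa=K_{[j,j+w)},\quad x^i=U^i_{[j,j+w)},\quad c^i=(K_{<j}U^i_{<j})_{[j,j+w)} .
\]
Expanding $KU^i$ modulo $2^{j+w}$ gives
\begin{equation}\label{eq:window}
v^i:=V^i_{[j,j+w)}=ax^i+b^i\kappa+c^i \pmod{2^w}.
\end{equation}
The coefficients $a,b^i,c^i$ are determined by the columns of $(K,\bU)$ below $j$. In the \emph{ideal model}, $a,\kappa,b^i,x^i,c^i$ are all independent and uniform. Write $\E^*$ for expectation in that model.

\begin{lemma}\label{lem:window}
Every function $\phi$ of $(a,\kappa,(b^i,x^i,c^i)_{i\le m})$ with values in $[0,1]$ satisfies
\[
\E\phi\le(3m+1)\,(\E^*\phi)^{1/(m+1)} .
\]
\end{lemma}

\begin{proof}
Given $K_{<j}$ and all the $b^i$, the $c^i$ are independent, and $c^i$ has a law $\mu_i$ determined by $(K_{<j},b^i)$. The variables $\kappa,x^i$ are uniform and independent of all of these.

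The mean of $\mu_i(c^i)$ is the probability that two independent values $Z,Z'$ of $U^i_{[w,j)}$ give the same $c^i$. We bound it as for multiply-shift hashing~\cite{DHKP}. First, $\Pr[Z=Z']\le2^{-w}$. If $Z\ne Z'$, a collision forces $K_{<j}(Z-Z')$ to be congruent modulo $2^j$ to an integer of absolute value below $2^{j-w}$. This product is uniform on the multiples of $2^{\nu(Z-Z')}$, and $\nu(Z-Z')<j-w$. So the collision has probability at most $2\cdot2^{-w}$. Altogether $\E\mu_i(c^i)\le3\cdot2^{-w}$.

By Markov's inequality, $\mu_i(c^i)\le\lambda2^{-w}$ for all $i$, except with probability $3m/\lambda$. Where these bounds hold, the conditional law of $(c^1,\dots,c^m)$ is at most $\lambda^m$ times the uniform law. Therefore $\E\phi\le3m/\lambda+\lambda^m\E^*\phi$. Take $\lambda=(\E^*\phi)^{-1/(m+1)}$. The case $\E^*\phi=0$ is trivial.
\end{proof}

\section{Results}

\subsection{Headline results}

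\begin{theorem}[Key recovery]\label{thm:rec}
\leavevmode
\begin{enumerate}
\item[(a)] Let $C>1/2$, and fix $m$ and $t\ge2$. If $m\gamma>1$, a randomized polynomial-time algorithm finds $K_{<n-t}$ from $m$ shots with error probability at most $A2^{-\beta t}+o(1)$. If $m\gamma<1$, every estimator of $K_{<n-t}$ errs with probability at least $1-m\gamma-o(1)$.
\item[(b)] Let $C>1/2$, and fix $0<\varepsilon\le1/2$. For all large $n$, a randomized polynomial-time algorithm finds $K$ from $O(\log(1/\varepsilon))$ shots with error probability at most $\varepsilon$. At least $\log(1/\varepsilon)-1$ shots are necessary.
\item[(c)] Let $0<C<1/2$. Then $\MI(K;\bY)\le A(1+\log m)$ for all $n$ and $m$, with $A$ depending only on $W$. Finding $K$ with any fixed success probability in $(0,1)$ takes $2^{\Theta(n)}$ shots.
\end{enumerate}
\end{theorem}

\begin{theorem}[Key information]\label{thm:info}
For every channel and every fixed $m$,
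\[
\MI(K;\bY)=n\min\{1,m\gamma^+\}+o(n).
\]
The error term is $O(1)$ if $m\gamma>1$, and also if $m=1$ and $C\ne1/2$.
\end{theorem}

\begin{theorem}[Order of the information]\label{thm:order}
\leavevmode
\begin{enumerate}
\item[(a)] For fixed $\alpha\in[0,1]$ with $\alpha C\ne1/2$, we have $\sum_rM_r\alpha^r=(2\alpha C-1)^+n+O(1)$.
\item[(b)] Uniformly in $r$, we have $\bar g(r)=(Cr-n)^++o(n)$. For fixed $\eta>0$, $\bar g(r)=O(1)$ whenever $Cr\le(1-\eta)n$.
\item[(c)] For each $r$, the sum $\sum_{|T|=r}|f(T)|$ is bounded by a constant independent of $n$ and $W$. The mass $M_r^+$ is nondecreasing in $n$ and converges exponentially fast.
\end{enumerate}
\end{theorem}

Table~\ref{tab:headline} evaluates these formulas for bit flips.

\begin{table}[h]
\centering
\caption{\textbf{Headline values for bit flips at large $n$.} The threshold $p^*\approx0.110$ solves $h(p^*)=1/2$. The onset is the fraction $1/(2C)$ of a shot beyond which a random subset carries extensive key information.}
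\label{tab:headline}
\begin{tabular}{lccc}
\toprule
Flip rate $p$ & Key bits in one shot & Shots, Theorem~\ref{thm:rec}(a),(c) & Onset\\
\midrule
0.01 & $0.838\,n$ & 2 & 0.54\\
0.05 & $0.427\,n$ & 3 & 0.70\\
0.08 & $0.196\,n$ & 6 & 0.84\\
0.10 & $0.062\,n$ & 17 & 0.94\\
$p^*<p<1/2$ & $O(1)$ & $2^{\Theta(n)}$ & none\\
\bottomrule
\end{tabular}
\end{table}

\subsection{At low noise, each column can be decoded from a short window}

We allow the decoder to be told a fraction $\rho$ of the key bits. This is used only for Theorem~\ref{thm:info}; the algorithms take $\rho=0$. Put $J=\{0\le j<n:\lfloor\rho(j+1)\rfloor>\lfloor\rho j\rfloor\}$. Then $|J|\le\rho n$, and $J$ contains at least $\rho w-1$ of any $w$ consecutive positions.

\begin{lemma}\label{lem:column}
Let $\gamma>0$, $0\le\rho<1$ and $m\gamma+\rho>1$. Let $w\ge1$ and $2w\le j\le n-w$. Given $\bY$, the key bits $K_J$, and the columns of $(K,\bU)$ below $j$, one can find column $j$ of $(K,\bU)$ in time $2^{(m+1)w}\mathrm{poly}(n)$ with error probability at most $A2^{-\beta w}$.
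\end{lemma}

\begin{proof}
Choose $\gamma'\in(0,\gamma)$ and $\theta\in(0,1)$ with $m(\gamma'-\theta)+\rho>1$. Put $s=\lceil\theta w\rceil$.

Say that a pair $(x,v)$ \emph{passes the $\ell$-test} for shot $i$ if its first $\ell$ columns have $\Lambda\ge2^{\ell(1+\gamma')}$ against the outputs of shot $i$ in columns $[j,j+\ell)$. By (F1), at most $2^{\ell(1-\gamma')}$ pairs modulo $2^\ell$ pass.

A candidate $(\tilde\kappa,\tilde x^1,\dots,\tilde x^m)$ determines values $\tilde v^i$ through~\eqref{eq:window}. Call it \emph{admissible} if $\tilde\kappa$ agrees with the known key bits and each $(\tilde x^i,\tilde v^i)$ passes both the $s$-test and the $w$-test for shot $i$. The decoder outputs the lowest column of an admissible candidate, or zeros if there is none.

The error probability, averaged over the noise, is a function of the window variables. By Lemma~\ref{lem:window}, it suffices to bound it in the ideal model. There the pairs $(x^i,v^i)$ are uniform and independent of $a,\kappa,b^1,\dots,b^m$, because the $c^i$ are uniform. Since $1+\gamma'<2C$, (F2) shows that the true candidate is admissible except with probability $A2^{-\beta w}$.

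Condition on $\kappa$, on all $(x^i,v^i)$, and on the outputs in the window. The coefficients $a,b^1,\dots,b^m$ remain independent and uniform, and
\[
\tilde v^i=v^i+a(\tilde x^i-x^i)+b^i(\tilde\kappa-\kappa).
\]
A candidate with a wrong lowest column falls into one of two cases.

\emph{Case 1: $\tilde\kappa\not\equiv\kappa\pmod{2^s}$.} Then $\nu(\tilde\kappa-\kappa)<\theta w$. Given $a$ as well, the $\tilde v^i$ are independent, and each takes any one value with probability at most $2^{-(1-\theta)w}$. At most $2^{(1-\rho)w+1}$ values of $\tilde\kappa$ agree with the known bits. By the $w$-tests, the expected number of admissible candidates in this case is at most
\[
2^{(1-\rho)w+1}\bigl(2^{(1-\gamma')w}\,2^{-(1-\theta)w}\bigr)^m=2\cdot2^{-(m(\gamma'-\theta)+\rho-1)w}.
\]

\emph{Case 2: $\tilde\kappa\equiv\kappa\pmod{2^s}$, and $\tilde x^i-x^i$ is odd for some $i$.} Modulo $2^s$ we have $\tilde v^i=v^i+a(\tilde x^i-x^i)$. This value is uniform and depends on the candidate only through $\tilde x^i\bmod2^s$. So the probability that any such candidate passes the $s$-test for shot $i$ is at most $2^{s(1-\gamma')}2^{-s}\le2^{-\theta\gamma'w}$. Sum over $i$.

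Both bounds are exponentially small in $w$.
\end{proof}

Apply the lemma to each column $j\ge2$ with $w=\min\{\lfloor j/2\rfloor,n-j\}$. By Fano's inequality, column $j$ has conditional entropy at most $A2^{-\beta w}$. These bounds have a bounded sum, so the chain rule gives
\begin{equation}\label{eq:entropy}
H(K,\bU\mid\bY,K_J)=O(1)\qquad\text{whenever }\gamma>0\text{ and }m\gamma+\rho>1 .
\end{equation}

\subsection{At high noise, the upper columns are exponentially close to uniform}

For a single shot, define
\[
\delta_j=2-H(X_j\mid Y_{<j},K),
\]
where $Y_{<j}$ denotes the outputs in the columns below $j$.

\begin{lemma}\label{lem:hide}
If $C<1/2$, then $\delta_j\le A2^{-\beta j}$, with constants depending only on $W$.
\end{lemma}

\begin{proof}
We may assume $j\ge5$. Use the window of width $w=\lfloor(j+1)/3\rfloor$ whose last column is $j$, and put $\ell=w-1$. Conditioning also on the bits of $U$ below the window can only increase $\delta_j$, and it makes the outputs below the window irrelevant. By~\eqref{eq:window}, the window then holds $(x,ax+d)$, where $x$ is uniform and both $a$ and $d=c+b\kappa$ are known.

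For $0\le x<2^\ell$, let $\chi(x)=(-1)^{(ax+d)_\ell}$. Let $\Lambda_x$ be the likelihood ratio of the first $\ell$ columns of $(x,ax+d)$ against an output string $y$. The last column of the window is determined by the fresh bit $x_\ell$ and the sign $\chi(x_{<\ell})$, and it determines both. Since $1-h(\frac{1+\mu}2)\le|\mu|$, Bayes' rule gives $\delta_j\le\E\phi(a,d)$, where
\[
\phi(a,d)=\E_{y\sim Q^{2\ell}}\Bigl|2^{-\ell}\sum_{x<2^\ell}\chi(x)\Lambda_x\Bigr|\in[0,1].
\]

In the ideal model, $a$ and $d$ are independent and uniform. We use the truncation familiar from soft covering~\cite{Cuff}. Fix $R$ with $2C<R<1$, and split the sum according to whether $\Lambda_x>2^{R\ell}$.

The terms above this level contribute at most the probability that a uniform $2\ell$-bit input and its output have $\Lambda>2^{R\ell}$. By (F2), this is exponentially small.

For the other terms, take the second moment. If $x\ne x'$, the pair $(ax+d,ax'+d)$ is uniform over pairs in $\Z_{2^w}^2$ that are congruent modulo $2^{\nu(x-x')}$, and $\nu(x-x')<\ell$. So $\chi(x)$ and $\chi(x')$ are independent fair signs given the lower bits of the pair. The cross terms therefore vanish. Since $\E_y\Lambda_x=1$, the diagonal terms total at most $2^{-(1-R)\ell}$.

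Thus $\E^*\phi\le A2^{-\beta\ell}$. Lemma~\ref{lem:window} with $m=1$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rec}(c)]
Let $t\le n$. The law of $Y_{<t}$ given $K$ depends only on $K_{<t}$. Compare the law of $Y$ given $K$ with the law that has the same first $t$ columns and independent $Q$-distributed outputs afterwards. By the chain rule and data processing, their mean relative entropy is at most $\sum_{j\ge t}\delta_j$. The comparison law depends only on $K_{<t}$, so this sum bounds $\MI(K;Y\mid K_{<t})$. The shots are independent given $K$, hence
\begin{equation}\label{eq:hidden}
\MI(K;\bY\mid K_{<t})\le m\sum_{j\ge t}\delta_j\le Am2^{-\beta t}.
\end{equation}
Taking $t=\min\{n,\lceil\beta^{-1}\log m\rceil\}$ gives $\MI(K;\bY)\le t+A$.

Taking $t=\lfloor n/2\rfloor$ and applying Pinsker's inequality shows that any estimator of $K$ succeeds with probability at most $2^{-n/2}+(Am2^{-\beta n/2})^{1/2}$. So $2^{\Omega(n)}$ shots are necessary.

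Conversely, $C>0$ makes the two rows of $W$ linearly independent. So each input bit value has an indicator that can be estimated without bias by a bounded function of the output. Products of $2n$ such functions are bounded by $A^n$ and estimate $\Pr[U=1,V=k\mid K]=2^{-n}\mathbf 1[k=K]$ without bias. By Hoeffding's inequality and a union bound over $k$, $2^{O(n)}$ shots identify $K$.
\end{proof}

\subsection{Key information grows linearly in the shot count until it saturates}

\begin{proof}[Proof of Theorem~\ref{thm:info}]
For $C<1/2$, use~\eqref{eq:hidden} with $t=0$. Now let $C>1/2$.

Put $\nu_0=\min\{\nu(U),n\}$, so that $\E\nu_0\le1$ and $H(\nu_0)\le2$. Given $\nu_0$, at most $2\nu_0+1$ bits of $X$ are fixed, and the others are independent and fair. Hence $\MI(X;Y)=2nC+O(1)$.

Next apply~\eqref{eq:entropy} with $\rho=0$ and more than $1/\gamma$ shots. Given $K$, the other shots say nothing about the first, so $H(U\mid K,Y)=O(1)$. Therefore
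\[
\MI(K;Y)=\MI(X;Y)-n+H(U\mid K,Y)=\gamma n+O(1).
\]
By conditional independence of the shots, $\MI(K;\bY)\le\min\{n,m\gamma n+O(1)\}$.

In the other direction, \eqref{eq:entropy} gives $H(K\mid\bY)\le\rho n+O(1)$ for every $\rho\in[0,1)$ with $\rho>1-m\gamma$. If $m\gamma>1$, take $\rho=0$. Otherwise let $\rho$ decrease to $1-m\gamma$.

Finally, let $C=1/2$. Revealing each input bit with probability $\sigma$ gives a channel with $\gamma=\sigma$. So $\MI(K;\bY)\le m\sigma n+O(1)$ for every $\sigma>0$.
\end{proof}

\subsection{The optimal number of shots suffices in polynomial time}

\begin{proof}[Proof of Theorem~\ref{thm:rec}(a)]
The claim for $m\gamma<1$ follows from Theorem~\ref{thm:info} and Fano's inequality. Let $m\gamma>1$, so that $m\ge2$, and put $N=n-t$. We recover the first $N$ columns of $(K,\bU)$. We first build a short list. We then select from it using minimum distance, a principle also used in~\cite{PSW}.

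\emph{Step 1: a bounded list.} Try all $2^{(m+1)t}$ values of the first $t$ columns. Extend each through the columns $j=t,\dots,N-1$ by Lemma~\ref{lem:column}, with $\rho=0$ and
\[
w=\min\{\lfloor j/2\rfloor,\ n-j,\ \lceil2\beta^{-1}\log n\rceil\}.
\]
This takes polynomial time. A union bound over the first wrong column shows that the correct start yields the truth, except with probability $A2^{-\beta t}+O(1/n)$. Every other entry of the list is wrong in the first $t$ columns.

\emph{Step 2: the other entries are far from the truth.} Work modulo $2^N$. The codeword of a candidate $(k,u^1,\dots,u^m)$ consists of the $2mN$ bits of the pairs $(u^i,ku^i)$. We claim that, with probability $1-o(1)$, every candidate that is wrong in the first $t$ columns has a codeword at Hamming distance greater than $\sqrt n$ from the true one.

A candidate within distance $\sqrt n$ satisfies
\[
u^i=U^i+\xi^i,\qquad k(U^i+\xi^i)=KU^i+\zeta^i\qquad(i\le m),
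\]
where the tuple $(\xi^i,\zeta^i)_i$ is built from at most $\sqrt n$ signed powers of 2. There are at most $(4mN+1)^{\sqrt n}=2^{o(n)}$ such tuples. Fix one, and put $s=\lfloor N/2\rfloor$, which is at least $t$ for large $n$.
\begin{itemize}
\item Suppose $k\equiv K\pmod{2^s}$. Then some $\xi^i$ is nonzero modulo $2^t$, and $K\xi^i\equiv\zeta^i\pmod{2^s}$. This has probability at most $2^{t-s}$.
\item Suppose $k\not\equiv K\pmod{2^s}$, and condition on $K$ and $U^1$. Except with probability $2^{-N/4}$, we have $\nu(U^1+\xi^1)<N/4$, so the equation for $i=1$ has at most $2^{N/4}$ solutions $k$. For each of them, the equation $(k-K)U^2=\zeta^2-k\xi^2$ has probability at most $2^{-N/2}$.
\end{itemize}
A union bound over the tuples proves the claim.

\emph{Step 3: selection on held-out symbols.} Choose $\sigma>0$ so small that the channel $W'=(1-\sigma)W+\sigma Q$ still satisfies $m\gamma>1$. Mark each symbol of $\bY$ independently with probability $\sigma$, and replace the marked symbols by fresh draws from $Q$. The result $\bY'$ is an output of $W'$. Run Step 1 on $\bY'$ for the channel $W'$, without using the marks. Then return the entry whose codeword gives the highest $W$-likelihood to the original symbols at the marked positions in the first $N$ columns.

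Condition on $(K,\bU,\bY')$, which fixes the list. The positions are still marked independently. A position with input $z$ and symbol $y'$ is marked with probability
\[
\sigma Q(y')/W'(y'|z)\ge\sigma_0:=\sigma\min_yQ(y).
\]
The original symbols at the marked positions are independent $W$-outputs of the true bits. Put $B=\sum_y\sqrt{W(y|0)W(y|1)}<1$, and apply Markov's inequality to the square root of the likelihood ratio. An entry at distance greater than $\sqrt n$ scores at least as high as the truth with probability at most $(1-\sigma_0(1-B))^{\sqrt n}$. The list has bounded size, so the truth is selected with the stated probability.
\end{proof}

\subsection{A few more shots recover the top bits}

The top columns have too few columns above them to be decoded reliably. We recover the top key bits by voting instead.

\begin{lemma}\label{lem:vote}
Let $\gamma>0$, and fix any integer $a$. Let $x,d$ be independent 2-adic integers with fair independent bits, and let $y$ be the output for $(x,ax+d)$. For every $\ell$, the bit $d_\ell$ can be guessed from $d_{<\ell}$ and the output columns $y_{\le\ell}$ with success probability at least $(1+\gamma)/2$.
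\end{lemma}

\begin{proof}
Put $H_\ell=H(y_\ell\mid y_{<\ell},d)$. Given $x_0$ and $d_0$, the columns after the first are those of $(x',ax'+d')$. Here $x'=\lfloor x/2\rfloor$ and $d'=\lfloor(d+ax_0)/2\rfloor$ are again independent and uniform. Hence
\[
H_{\ell+1}\ge H(y_{\ell+1}\mid y_{\le\ell},d,x_0)=H_\ell .
\]
Also, for every $L$,
\[
\sum_{\ell<L}H_\ell\le H(x_{<L})+H(y_{<L}\mid x,d)=L+2L(H(Q)-C).
\]
A nondecreasing sequence obeys any bound obeyed by all its initial averages. So $H_\ell\le2H(Q)-\gamma$ for every $\ell$.

Given only $y_{<\ell}$ and $d_{<\ell}$, input column $\ell$ is uniform. Therefore
\[
\MI(d_\ell;y_\ell\mid y_{<\ell},d_{<\ell})=2H(Q)-H_\ell\ge\gamma .
\]
The remaining entropy of $d_\ell$ is at most $1-\gamma$. The best guess for a bit errs with probability at most half its conditional entropy.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rec}(b)]
The lower bound is~\eqref{eq:floor}. For the upper bound, take $G$ groups of $\lfloor1/\gamma\rfloor+1$ shots and run the algorithm of part (a) on each. Choose $t=O(\log(1/\varepsilon))$ so that its error is at most $\varepsilon\gamma/32$ for large $n$. By Markov's inequality, for all but a fraction $\varepsilon/2$ of the keys, the conditional error given the key is at most $\gamma/16$.

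Consider the last window, with $j=n-t$ and $w=t$. We claim that for all but $o(1)$ of the keys, the law of $c$ given $K$ and any $b$ is within $o(1)$ of uniform in total variation. Put $\omega=K_{<j}/2^j$ and $Z=U_{[t,j)}$. Then $c$ consists of the first $t$ binary digits of the fractional part of $2^{-t}\omega b+Z\omega$. Except with probability $O(1/n)$, each $q\omega$ with $1\le q\le n$ is at distance at least $n^{-2}$ from the integers. Summing a geometric series then gives $|\E_Ze^{2\pi iqZ\omega}|\le n^22^{t-j}$. The Erd\H{o}s--Tur\'an inequality~\cite{KN} bounds the discrepancy of a law $\mu$ on the circle by $O(1/n+\sum_{q\le n}|\hat\mu(q)|/q)$. Here this is $O(1/n)$, which proves the claim because $t$ is fixed.

Fix a key with both properties. The groups are now independent, and a majority among them determines $K_{<n-t}$. We find $\kappa_0,\dots,\kappa_{t-1}$ in order, using the first shot of each group.

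The last window of that shot holds $(x,ax+d)$ with $d=c+b\kappa$. Given $b$, this shift is nearly uniform and independent of $x$. Suppose that $\kappa_{<\ell}$ and the columns below $j$ are known. Then $d_{<\ell}$ is known, and if $b$ is odd,
\[
d_\ell=\kappa_\ell\oplus(c+b\kappa_{<\ell})_\ell .
\]
So for odd $b$, the guess of Lemma~\ref{lem:vote} gives a vote for $\kappa_\ell$. For even $b$, vote by a fair coin. The vote is correct with probability at least $\frac12+\frac\gamma4-o(1)$. Using the decoded lower columns in place of the true ones loses at most $\gamma/16$. For large $n$, each vote is therefore correct with probability at least $\frac12+\frac\gamma8$.

By Hoeffding's inequality and a union bound over the first wrong majority, $G=O(\log(t/\varepsilon))=O(\log(1/\varepsilon))$ groups make all $t+1$ majorities correct, except with probability $\varepsilon/4$. The total error is at most $\varepsilon$ for large $n$.
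\end{proof}

\subsection{Key information begins at order $n/C$, and fixed orders saturate}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
(a) Let $S_\alpha$ contain each position independently with probability $\alpha$. Then $\E g(S_\alpha)=\sum_rM_r\alpha^r$. Reading only $S_\alpha$ amounts to following $W$ by an erasure channel, which replaces $C$ by $\alpha C$. Apply Theorem~\ref{thm:info} with $m=1$.

(b) Adding one position raises $g$ by an amount in $[0,1]$. So $\bar g$ is nondecreasing and 1-Lipschitz, and
\[
\bar g(\lfloor2\alpha n\rfloor)=\E g(S_\alpha)+O(\sqrt n).
\]
Part (a) on a fine finite grid of values $\alpha$ gives the uniform estimate.

For the second claim, the case $C<1/2$ follows from Theorem~\ref{thm:info}. Otherwise we may assume $\eta<1$ and take $\alpha=(1-\eta/2)/(2C)$. Then $\Pr[|S_\alpha|\ge r]\to1$, and $\bar g(r)\Pr[|S_\alpha|\ge r]\le\E g(S_\alpha)=O(1)$.

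(c) Let $|T|=r$, let $j$ be the highest column that meets $T$, and pick $e\in T$ in that column. By M\"obius inversion, $f(T)$ is a signed sum of the $2^{r-1}$ terms $\MI(K;D_e\mid D_S)$ with $S\subseteq T\setminus\{e\}$. Let $S'$ be the part of $S$ below column $j$, and let $X_{S'}$ be the noiseless bits there. Then
\[
0\le\MI(K;D_e\mid D_S)\le\MI(K;X_j\mid D_{S'})\le 2-H(X_j\mid X_{S'},K)=:\Delta(S').
\]
The function $\Delta$ is nonnegative and increases with its argument. Its mean over a random set of density $1/4$ in the columns below $j$ is $\delta_j$ for the erasure channel with $C=1/4$. That random set contains $S'$ with probability $4^{-|S'|}$. So Lemma~\ref{lem:hide} gives $\Delta(S')\le4^{r-1}A2^{-\beta j}$, with absolute constants. Hence
\[
|f(T)|\le8^{r-1}A2^{-\beta j}.
\]
At most $(2j+2)^r$ sets of size $r$ have highest column $j$. Moreover, $f(T)$ is the same for all $n>j$. Summing over $j$ proves all the claims.
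\end{proof}

\section{Discussion}

\subsection{What this establishes about the DAGI claims}

\paragraph{(1) The key survives up to a constant noise level.}
Under bit flips of rate $0<p\le1/2$, a shot lies exactly on the true ridge with probability at most $(1-p)^n$. Counting ridge hits therefore takes exponentially many shots to register a single hit for the true key. For $p<p^*$, Theorem~\ref{thm:rec} needs only a constant number of shots. For $p>p^*$, no post-processing avoids exponential cost.

\paragraph{(2) Key information is of high order, but order 3 does not measure it.}
Let $1/2<C<1$, and split the positions of a shot at random into two parts. By Theorem~\ref{thm:order}(a), each part carries $O(1)$ bits about the key on average. Together they carry $\gamma n+O(1)$ bits. This proves a strong form of the synergy hypothesis of~\cite{Sramek} in the present model. However, the score $M_3^+$ stays below one absolute constant on both sides of the threshold, so it cannot track this information as $n$ grows.

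\subsection{Why success at four bits need not persist at larger sizes}

Under independent flips, an error-free shot always hits the ridge, so $p_{\mathrm{hit}}\ge(1-p)^{2n}$. The value $p_{\mathrm{hit}}=0.1830$ reported at $n=4$ would then require $p>0.19$, well above $p^*$. If flips at that rate persisted on larger registers, each doubling of the shot budget would buy only boundedly many key bits on average. This conclusion is conditional on the noise model, which real devices follow only approximately.

\subsection{Limitations and scope}

\begin{itemize}
\item \textbf{Noise:} the channel is known and acts independently on the measured bits. Correlated gate errors are not covered.
\item \textbf{Keys and subsets:} the key is uniform on $\Z_{2^n}$, rather than drawn from a fixed eight-key dictionary. Theorem~\ref{thm:order}(a),(b) averages over subsets. Special subsets, such as the lowest columns, are informative at smaller sizes.
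\item \textbf{Modulus:} the proofs use the modulus $2^n$. Discrete logarithms in groups of that order are classically easy, so we make no cryptanalytic claim. Prime moduli remain open.
\item \textbf{Boundary cases and cost:} Theorem~\ref{thm:rec} does not decide $C=1/2$, and part (a) does not decide $m\gamma=1$. The degree of the polynomial running time depends on $W$ and grows near the threshold.
\end{itemize}

\section{Conclusion}

Under memoryless noise, the modular ridge has a sharp threshold at $C=1/2$. On the low-noise side, $\lfloor1/(2C-1)\rfloor+1$ shots and polynomial time recover all but a bounded number of key bits. On the high-noise side, recovery takes exponentially many shots. The extensive key information first appears in random subsets of $n/C$ bits, while M\"obius masses of any fixed order remain bounded.

\section*{Reproducibility}

No experiments, simulations or code were used. The hardware figures are quoted from~\cite{Sramek}.

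\begin{thebibliography}{99}
\bibitem{Shor} P.~W. Shor, Polynomial-time algorithms for prime factorization and discrete logarithms on a quantum computer, \emph{SIAM J. Comput.} 26 (1997).
\bibitem{Sramek} P.~Sramek, Hardware validation of DAGI via a modular ``ridge'' signature and high-order synergistic information, arXiv:2604.15051 (2026).
\bibitem{Tipp} S.~Tippeconnic, Breaking a 5-bit elliptic curve key using a 133-qubit quantum computer, arXiv:2507.10592 (2025).
\bibitem{YM} Q.~Yang and S.~Markidis, When noisy quantum order finding remains recoverable for Shor's algorithm, arXiv:2605.16074 (2026).
\bibitem{CY} J.-Y. Cai and B.~Young, A sharp noise threshold for Shor's quantum factoring and discrete log algorithms, arXiv:2609.24316 (2026).
\bibitem{HS} N.~Heninger and H.~Shacham, Reconstructing RSA private keys from random key bits, CRYPTO 2009.
\bibitem{HMM} W.~Henecka, A.~May and A.~Meurer, Correcting errors in RSA private keys, CRYPTO 2010.
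\bibitem{PPS} K.~G. Paterson, A.~Polychroniadou and D.~L. Sibborn, A coding-theoretic approach to recovering noisy RSA keys, ASIACRYPT 2012.
\bibitem{CT} M.~Cluzeau and J.-P. Tillich, On the code reverse engineering problem, ISIT 2008.
\bibitem{SKY} P.~Singh, P.~Krishnan and A.~Yardi, Blind identification of channel codes: a subspace-coding approach, arXiv:2601.15903 (2026).
\bibitem{DHKP} M.~Dietzfelbinger, T.~Hagerup, J.~Katajainen and M.~Penttonen, A reliable randomized algorithm for the closest-pair problem, \emph{J. Algorithms} 25 (1997).
\bibitem{Cuff} P.~Cuff, Distributed channel synthesis, \emph{IEEE Trans. Inform. Theory} 59 (2013).
\bibitem{PSW} F.~Pernice, O.~Sprumont and M.~Wootters, List-decoding capacity implies capacity on the $q$-ary symmetric channel, arXiv:2410.20020 (2024).
\bibitem{KN} L.~Kuipers and H.~Niederreiter, \emph{Uniform Distribution of Sequences}, Wiley (1974), Chapter~2.
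\end{thebibliography}

\end{document}
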